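# Analytic continuation when the singularities are unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** A function known to $d$ digits on a continuum, and bounded in a given region, is determined to $\omega d$ digits at a point of harmonic measure $\omega$. We ask what remains when the region is not given. One regularized rational least-squares problem delivers $(2\omega-1)d$ digits, for all regions at once and for meromorphic as well as analytic functions, and no method returning a single value can guarantee more. For functions with finitely many branch points, the same method asymptotically delivers the full $\omega d$ digits, locally uniformly off Stahl's cut. A method that returns $L$ candidate values can retain the fraction $\omega-\omega\log(1/\omega)/\log(L+1)$ of the digits. This is sharp when $1/\omega$ is an integer and $L+1$ is a power of it. The proof rests on the superharmonicity of an entropy.

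**Keywords:** analytic continuation, harmonic measure, rational approximation, list decoding

**Mathematics Subject Classification:** 30B40, 31A05, 41A20

## 1 Introduction

Analytic continuation from inexact data is well understood when one knows where the function is analytic. If $f$ is bounded in a region $\Omega$ and known to accuracy $\varepsilon$ on a continuum $E$, the two-constants theorem determines $f(z)$ to accuracy about $\varepsilon^{\omega(z)}$, where $\omega$ is the harmonic measure of $E$. Trefethen [19] worked out the consequences in disks and channels, and sharp estimates and algorithms can be found in [4, 10].

Usually, however, $\Omega$ is not known. One computes a rational approximation to the data, evaluates it, and often gets excellent results [15, 20]. The paper [19] ends by asking for a corresponding theory for meromorphic functions. Our aim is to provide one, and to determine what it costs not to know $\Omega$.

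Mapping the exterior of $E$ conformally, we take the data $\tilde f$ to lie on the unit circle $\mathbb T$ and continue inward into the unit disk $\mathbb D$. If $E$ is a disk or an interval, the map is an inversion or an inverse Joukowski map. Given $z\in\mathbb D$, consider the following problem for $p,q$ in the Hardy space $H^2$:

$$
\text{minimize}\quad \int_{\mathbb T}\bigl(|p-\tilde fq|^2+\varepsilon^2|q|^2\bigr)\frac{|d\zeta|}{2\pi}
\quad\text{subject to}\quad q(z)=1. \tag{1.1}
$$

Our estimate of $f(z)$ is $r(z)=p(z)$. Nothing enters but the data and the noise level. Yet if $|f|\le\frac12$ in any region $\Omega$, possibly with many sheets, we shall show that

$$
|r(z)-f(z)|\le\varepsilon^{\,2\omega(z)-1}. \tag{1.2}
$$

Poles of $f$ change only the constant (Theorem 3.1), and $O(\log(1/\varepsilon))$ samples suffice (Theorem 5.1). No method that returns one number has a better exponent for all regions (Theorem 8.1). Thus

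> *Not knowing the region doubles the number of digits lost.*

Functions with branch points do better than this worst case. For them the error of (1.1) is at most $\varepsilon^{\omega(z)-o(1)}$, where $\Omega$ is the complement of the cut of minimal condenser capacity. The estimate is locally uniform, and the residual of (1.1) reveals the exponent (Theorem 4.1).

In general, no single answer can be trusted when $\omega\le\frac12$. Our main theorem says that the ambiguity is nevertheless very limited. Suppose a method may return a list of $L$ numbers, one of which must be accurate. Then for all regions and points with $\omega>\alpha\ge 1/(L+1)$, it can achieve the exponent

$$
\alpha-\frac{\alpha\log(1/\alpha)}{\log(L+1)} \tag{1.3}
$$

(Theorem 7.2). This is best possible when $1/\alpha$ is an integer and $L+1$ is a power of it. At $\alpha=\frac12$, for example, lists of length $1$, $3$, $15$ and $255$ retain the fractions $0$, $\frac14$, $\frac38$ and $\frac7{16}$ of the digits, against $\frac12$ for a known region. As $L\to\infty$, one method comes within $0.368/\log L$ of the exponent $\omega$ for every region and every point, and none comes within $0.366/\log L$ (Corollary 8.2).

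Earlier work on unknown singularities is mainly of two kinds. The first concerns finitely many poles in a given region. It goes back to Miller [14], and recent contributions include [5, 22]. The second is the theory of rational approximants due to Stahl [18], Gonchar and Rakhmanov [8], and Baratchart, Stahl and Yattselev [1, 2]. It gives the rate of Theorem 4.1 for exact data and singular sets of capacity zero, with convergence in capacity. We are not aware of earlier results like (1.2) or (1.3).

Several ideas are borrowed. Linearized rational least squares is classical (see [9]), and recovering a function by pointwise minimization of a regularized quadratic form appears in [13]. The extension of norms from a circle to a disk in Section 2 is a case of complex interpolation [3], and comparison of such norms by subharmonicity is used in [6]. The use of lists, and the factor 2 between unknown and known defects, are suggested by the decoding of Reed–Solomon codes [11], although no theorem of coding theory is used. Section 6 depends on a theorem of Eremenko, Fuglede and Sodin [7]. For standard potential theory we refer to [12, 16].

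## 2 A lemma

We first fix the terminology. A *region* is a connected Riemann surface $\Omega$ with a locally conformal projection $\pi:\Omega\to\mathbb D$ and a distinguished open subset, the *collar*, that projects one-to-one onto an annulus $\rho<|z|<1$. We identify the collar with this annulus and narrow it when convenient. A limit "at $\mathbb T$" is taken in the collar.

The *harmonic measure* $\omega$ is the least nonnegative superharmonic function on $\Omega$ with lower limit at least $1$ at $\mathbb T$. It is harmonic, and it is the limit of the harmonic measures of any increasing sequence of subregions exhausting $\Omega$. In the collar,

$$
\omega\ge\omega_\rho:=1-\frac{\log|z|}{\log\rho}.
$$

The definition gives the two-constants theorem: if $u\le B$ is subharmonic in $\Omega$, with upper limit at most $A\le B$ at $\mathbb T$, then $u\le\omega A+(1-\omega)B$.

The function $f$ to be continued is always analytic in a collar and continuous up to $\mathbb T$. *Data* for $f$ means a measurable function $\tilde f$ with $|\tilde f-f|\le\varepsilon$ on $\mathbb T$, where $0<\varepsilon\le\frac13$. We write the minimum value in (1.1) as $(1-|z|^2)\,\varepsilon\,\sigma(z)$.

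**Lemma 2.1.** *Problem (1.1) has a unique solution. Define norms on $\mathbb C^2$ by*

$$
\|(a,b)\|_z^2=\frac{\varepsilon}{\sigma(z)}\,|a-r(z)b|^2+\varepsilon\,\sigma(z)\,|b|^2. \tag{2.1}
$$

*Then $\log\|(g(z),h(z))\|_z$ is subharmonic wherever $g$ and $h$ are analytic, and*

$$
2\varepsilon\,|b|\,|a-r(z)b|\ \le\ \|(a,b)\|_z^2\ \le\ \int_{\mathbb T}\bigl(|a-\tilde fb|^2+\varepsilon^2|b|^2\bigr)\,d\mu_z, \tag{2.2}
$$

*where $\mu_z$ is the Poisson measure of $z$.*

*Proof.* The integrand of (1.1) is $x^*Wx$, where

$$
x=\begin{pmatrix}p\\ q\end{pmatrix},\qquad
W=\begin{pmatrix}1&-\tilde f\\ -\overline{\tilde f}&|\tilde f|^2+\varepsilon^2\end{pmatrix},\qquad \det W=\varepsilon^2 .
$$

We use the factorization theorem of Wiener and Masani [21]: a positive definite matrix function on $\mathbb T$ that is bounded and has a bounded inverse equals $F^*F$ almost everywhere, with $F$ and $F^{-1}$ bounded and analytic in $\mathbb D$. Write $W=F^*F$. Since $\log|\det F|$ is bounded and harmonic, $|\det F|\equiv\varepsilon$.

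The map $x\mapsto y=Fx$ is a bijection of $H^2\times H^2$, and the integral in (1.1) is $\|y\|_{H^2}^2$. With $y(z)$ prescribed, this has a unique minimizer, and the minimum is $(1-|z|^2)|y(z)|^2$. So the minimum subject to $x(z)=v$ is $(1-|z|^2)|F(z)v|^2$.

Completing the square, for $v=(a,b)^T$ we have

$$
|F(z)v|^2=A|a-cb|^2+B|b|^2,\qquad AB=\varepsilon^2 .
$$

Minimizing over $a$ with $b=1$ shows that $c=r(z)$ and $B=\varepsilon\sigma(z)$. Hence $\|v\|_z=|F(z)v|$. This gives the subharmonicity and the upper bound in (2.2). The lower bound is the inequality of arithmetic and geometric means. ∎

## 3 Analytic continuation by least squares

Here is (1.2), with poles allowed. The analytic case is $h=1$.

**Theorem 3.1.** *Let $f=g/h$, where $g$ and $h$ are analytic in a region $\Omega$ with $|g|\le\frac12$ and $|h|\le1$, and suppose $|f|\le\frac12$ on $\mathbb T$. Then for any data, and any $P\in\Omega$ with $h(P)\ne0$,*

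$$
|r(\pi(P))-f(P)|\le\frac{\varepsilon^{\,2\omega(P)-1}}{|h(P)|^2}. \tag{3.1}
$$

*Proof.* The function $u(P)=\log\|(g(P),h(P))\|^2_{\pi(P)}$ is subharmonic in $\Omega$. Since $|\tilde f|\le\frac12+\varepsilon$, (2.2) gives

$$
e^u\le(1+\varepsilon)^2+\varepsilon^2\le2 .
$$

In the collar it also gives

$$
e^{u(z)}\le\|(f(z),1)\|_z^2\le\int_{\mathbb T}\Bigl((|f(z)-f(\zeta)|+\varepsilon)^2+\varepsilon^2\Bigr)d\mu_z(\zeta),
$$

and the right-hand side tends to $2\varepsilon^2$ at $\mathbb T$. By the two-constants theorem, $e^u\le2\varepsilon^{2\omega}$. By (2.2), $e^u\ge2\varepsilon|h|^2|f-r|$. ∎

If $f$ has finitely many poles, $h$ can be a multiple of a finite Blaschke product. In words, poles cost a fixed number of digits, independent of $\varepsilon$, and the method need not know how many there are.

When the region is known and only the poles are not, the full exponent is recovered. Map the region onto $\mathbb D$ and suppose the data lie on a boundary arc $\Gamma$, as in the half-strip of [19].

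**Theorem 3.2.** *Let $f=g/h$ with $g,h$ analytic and bounded by $1$ in $\mathbb D$. Let $\tilde f$ be bounded and measurable, with $|\tilde f-f|\le\varepsilon$ almost everywhere on $\Gamma$. Define $r$ by (1.1), with the integrand replaced by $|p|^2+|q|^2$ off $\Gamma$. Then*

$$
|r(z)-f(z)|\le\frac{\varepsilon^{\,\mu_z(\Gamma)}}{|h(z)|^2}.
$$

*Proof.* Factor the new weight as in Lemma 2.1. Now $|\det F(z)|=\varepsilon^{\mu_z(\Gamma)}$. The boundary values of $|F\,(g,h)^T|^2$ are at most $2\varepsilon^2$ on $\Gamma$ and at most $2$ elsewhere. Therefore, at $z$,

$$
2\varepsilon^{\mu_z(\Gamma)}|h|^2|f-r|\le|F\,(g,h)^T|^2\le2\varepsilon^{2\mu_z(\Gamma)}. \qquad ∎
$$

## 4 Analytic continuation among branch points

Let $K\subset\mathbb D$ be compact, with $\Omega=\mathbb D\setminus K$ connected and $f$ meromorphic and single-valued in $\Omega$. We call $K$ a *symmetric cut* if each point of $K$ outside a closed polar set $K_0$ has a neighborhood in which

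- $K$ is an analytic arc;
- $f$ continues meromorphically across the arc from its two sides, giving functions $f_+\not\equiv f_-$;
- the normal derivatives of $\omega$ on the two sides are equal.

By reflection, the last condition says that the function $s$ equal to $\omega$ on the $+$ side and $-\omega$ on the $-$ side is harmonic across the arc.

Suppose $f$ is multivalued and continues meromorphically along every path in $\overline{\mathbb D}$ that avoids a finite set of branch points in $\mathbb D$. A theorem of Stahl, stated in this form as Theorem S of [1], says that the cut of minimal condenser capacity relative to $\mathbb T$ exists and is symmetric. (There $f$ is also analytic outside $\mathbb D$, which can be arranged by subtracting the nonnegative powers of its Laurent series.)

**Theorem 4.1.** *Let $K$ be a symmetric cut for $f$, and let $\omega$ be the harmonic measure of $\mathbb D\setminus K$. As $\varepsilon\to0$,*

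$$
|r(z)-f(z)|\le\varepsilon^{\,\omega(z)-o(1)},\qquad \sigma(z)=\varepsilon^{\,\omega(z)+o(1)},
$$

*uniformly over all data and over compact subsets of $\mathbb D\setminus K$ containing no pole of $f$.*

*Proof.* Take any sequence $\varepsilon\to0$ with any data, and put $d=\log(1/\varepsilon)$. For analytic $g,h$ write

$$
\ell(g,h)=d^{-1}\log\bigl(\|(g,h)\|_z^2/\varepsilon\bigr).
$$

By Lemma 2.1 this is subharmonic and at most $1+o(1)$, locally uniformly. Away from poles, define subharmonic functions

$$
\begin{aligned}
v_\varepsilon&=\max\{\ell(f,1)+\omega,\ \ell(1,0)-\omega\}&&\text{in }\Omega,\\
v'_\varepsilon&=\max\{\ell(f_+,1)+s,\ \ell(f_-,1)-s\}&&\text{near an arc of }K.
\end{aligned}
$$

On the $+$ side of an arc, $f_+=f$ and $s=\omega\ge0$, and

$$
(f_+,1)-(f_-,1)=(f_+-f_-)\,(1,0).
$$

Where $f_+\ne f_-$, the triangle inequality therefore gives

$$
\begin{aligned}
\ell(f_-,1)&\le\max\{\ell(f,1),\ell(1,0)\}+o(1),\\
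\ell(1,0)&\le\max\{\ell(f,1),\ell(f_-,1)\}+o(1).
\end{aligned}
$$

Hence $v_\varepsilon-v'_\varepsilon\to0$ at these points. The same holds on the $-$ side.

The upper semicontinuous regularizations of $\limsup v_\varepsilon$ and $\limsup v'_\varepsilon$ are subharmonic and equal these upper limits almost everywhere. Thus they coincide on overlaps. Together they define a subharmonic function $v\le2$ in $\mathbb D$ minus a closed polar set, consisting of $K_0$ and poles. That set is removable.

The proof of Theorem 3.1, applied in a collar, gives $\|(f,1)\|_z^2\le C\varepsilon^{2\omega_\rho}$. So in the collar,

$$
v\le\max\{1-2\omega_\rho+\omega,\ 1-\omega\}\le2(1-\omega_\rho).
$$

By the maximum principle, $v\le0$ in $\mathbb D$. Hartogs' lemma now gives $v_\varepsilon\le o(1)$ locally uniformly, that is,

$$
\|(f,1)\|_z^2\le\varepsilon^{1+\omega-o(1)},\qquad \|(1,0)\|_z^2\le\varepsilon^{1-\omega-o(1)}.
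$$

By (2.1) and (2.2), the first quantity is at least $2\varepsilon|f-r|$ and at least $\varepsilon\sigma$. The second equals $\varepsilon/\sigma$. ∎

So the method finds Stahl's cut for itself, and the computable number $\sigma(z)$ serves as an asymptotic error bound. If $K$ is polar, there are no arcs and the error is $\varepsilon^{1-o(1)}$.

## 5 Analytic continuation from samples

To make (1.1) finite, restrict $p$ and $q$ to polynomials of degree at most $N$, and replace the integral by the mean over the $M$th roots of unity. Call the result $r_N(z)$. The quadratic form does not depend on $z$, so one matrix factorization serves for all points.

**Theorem 5.1.** *Suppose $f$ is analytic with $|f|\le\frac12$ for $\rho<|z|<1/\rho$, and let*

$$
\rho^N\le\frac{(1-\rho)\,\varepsilon^2}{16},\qquad M\ge2N.
$$

*If the $M$ samples have errors at most $\varepsilon$, then the error bounds of Theorems 3.1 and 4.1 hold for $r_N$, with (3.1) multiplied by $108/(1-|z|^2)$, where $z=\pi(P)$.*

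*Proof.* Let $W$, $F$ and $\|\cdot\|_z$ refer to the exact data $f$. Let $Q_z(v)$ be the minimum of the discrete noisy form subject to $(p(z),q(z))=v$. We claim that

$$
\tfrac16(1-|z|^2)\|v\|_z^2\le Q_z(v)\le18\,\|v\|_z^2. \tag{5.1}
$$

At each sample point, the noisy and exact integrands are within a factor $3$ of each other. Replacing $\bar f$ by $\overline{f(1/\bar\zeta)}$ continues $W$ analytically to the annulus, where $\|W\|\le2$ and $\|W^{-1}\|\le2\varepsilon^{-2}$. Its Laurent coefficients satisfy $\|W_j\|\le2\rho^{|j|}$. By aliasing, the discrete and continuous exact forms therefore differ in operator norm by at most

$$
\sum_{|j|\ge M-N}\|W_j\|\le\frac{4\rho^N}{1-\rho}\le\frac{\varepsilon^2}{4}.
$$

Since $W\ge\varepsilon^2/2$ on $\mathbb T$, their ratio lies in $[\frac12,\frac32]$. This proves the lower bound in (5.1).

For the upper bound, the identity $F(\zeta)^{-1}=W(\zeta)^{-1}F(1/\bar\zeta)^*$ continues $F^{-1}$ analytically to $|\zeta|<1/\rho$, with norm at most $3\varepsilon^{-2}$. If $\|v\|_z=1$, then $x=F^{-1}F(z)v$ satisfies $x(z)=v$ and $x^*Wx=1$ on $\mathbb T$. Its Taylor polynomial of degree $N$ has error at most $\frac3{16}$ in $\overline{\mathbb D}$. After adding a constant to restore the value $v$ at $z$, we have a polynomial $x_N$ with $|x_N-x|\le\frac38$, and hence $x_N^*Wx_N\le4$ on $\mathbb T$. Thus $Q_z(v)\le3\cdot\frac32\cdot4=18$.

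By (5.1), $\sqrt{\det Q_z}\ge\frac16(1-|z|^2)\varepsilon$. Completing the square as in Lemma 2.1 gives

$$
2\varepsilon|a-r_N(z)|\le\frac{108}{1-|z|^2}\,\|(a,1)\|_z^2
$$

for every $a$. Both earlier proofs proceed by bounding $\|(f,1)\|_z$, so the result follows. ∎

## 6 An entropy lemma

To treat lists, we must compare many continuations at once. Think of $x_{ij}$ as the number of digits to which candidates $i$ and $j$ agree. A symmetric array $x=(x_{ij})_{i\ne j}$ of nonnegative numbers, $1\le i,j\le n$, is *ultrametric* if

$$
x_{ik}\ge\min(x_{ij},x_{jk})\quad\text{for distinct }i,j,k.
$$

The relation "$i=j$ or $x_{ij}>t$" then defines a partition $\mathcal P_t(x)$ of $\{1,\dots,n\}$. Put

$$
S(\mathcal P)=\sum_{C\in\mathcal P}|C|\log|C|,\qquad \Phi(x)=\int_0^\infty S(\mathcal P_t(x))\,dt. \tag{6.1}
$$

**Lemma 6.1.** *Let $u=(u_{ij})$ be an array of bounded superharmonic functions in a plane open set, ultrametric at each point. Then $\Phi(u)$ is superharmonic.*

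With $|C|(|C|-1)$ in place of $|C|\log|C|$, we would have $\Phi=\sum_{i\ne j}u_{ij}$ and nothing to prove. That choice, however, leads to exponents near $\alpha^2$ rather than $\alpha$.

The proof needs three facts. Work in a disk, and let $\mathcal D$ be the vector lattice of differences of bounded superharmonic functions. Each $w\in\mathcal D$ belongs to $W^{1,2}_{\rm loc}$ and is at every point the limit of its radial mollifications, and $\Delta w$ is a signed measure.

**(A)** *If $\theta,w\in\mathcal D$ and $\theta w\equiv0$, then $\Delta w$ vanishes on $\{\theta\ne0\}$.*

**(B)** *If $w\in\mathcal D$ and $w\ge0$, then $\Delta w\ge0$ on $\{w=0\}$.* (This is Grishin's lemma; see [17].)

**(C)** *If $w_1,w_2,w_3\in\mathcal D$ are nonnegative and $w_jw_k\equiv0$ for $j\ne k$, then their Laplacians cannot all have positive densities, with respect to a common dominating measure, on a set of positive measure.*

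For (A) and (B), mollifying $\theta$ shows that for a test function $\varphi$,

$$
\int\varphi\theta\,d(\Delta w)=-\int\nabla(\varphi\theta)\cdot\nabla w .
$$

A Sobolev function has zero gradient almost everywhere on its zero set, which gives (A). For (B), take $\varphi\ge0$ and $\theta=(1-w/\eta)^+$. The right-hand side is then at least $-\int\theta\,\nabla\varphi\cdot\nabla w$, which tends to $0$ with $\eta$.

Fact (C) is deeper. The theorem of Eremenko, Fuglede and Sodin [7] says that for differences of subharmonic functions in the plane,

$$
\Delta\min(v_1,v_2,v_3)\ \ge\ \bigwedge_{j<k}\Delta\min(v_j,v_k),
$$

where $\bigwedge$ is the infimum of measures. Taking $v_j=-w_j$ shows that the sum of the three densities is at most the largest sum of two of them. This is (C).

Together these facts show that the Laplacian sees only two directions at a time. Let $\mathcal M$ be the span of the functions $m_H(x)=\min_{e\in H}x_e$ on $\mathbb R^m$, for nonempty $H\subset\{1,\dots,m\}$.

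**Lemma 6.2.** *Let $u=(u_1,\dots,u_m)$ be bounded and superharmonic near a closed disk. On the disk there is a positive measure $\nu$ such that $\Delta\Psi(u)=\delta_\Psi\,\nu$ for $\Psi\in\mathcal M$, with the following property. For $\nu$-almost every $z$ there are $a,b\in\mathbb R^m$ such that, with $x=u(z)$,*

$$
\tau\,\delta_\Psi(z)=\Psi(x+\tau a)+\Psi(x+\tau b)-2\Psi(x) \tag{6.2}
$$

*for all $\Psi\in\mathcal M$ and all sufficiently small $\tau>0$.*

*Proof.* Let $\mathcal H$ be the vector lattice over $\mathbb Q$ generated by the coordinate functions. It is countable, and its members are continuous and positively homogeneous. Choose $\nu$ so that every $\Delta\Psi(u)$ with $\Psi\in\mathcal H$ is absolutely continuous.

Divide the disk into finitely many Borel sets according to the ordering of $u_1,\dots,u_m$, including ties, and fix one such set $Z$. Choose a representative in each class of tied indices, and write $e^*$ for the representative of $e$. Put $y_e=u_e-u_{e^*}$, so that $y=0$ on $Z$.

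For $\Psi\in\mathcal H$, let $\Lambda_z(\Psi)$ be the density of $\Delta\Psi(y)$ at $z$. For almost every $z\in Z$, the functional $\Lambda_z$ is $\mathbb Q$-linear, and it is positive by (B). On the sphere $\sum|y_e|=1$, the lattice $\mathcal H$ contains $1$ and separates points. By the Stone–Weierstrass and Riesz theorems, $\Lambda_z$ is integration against a positive measure on this sphere.

If the support of that measure contained three points, we could find three nonnegative members of $\mathcal H$ with disjoint supports on the sphere and positive integrals. (Approximate three bump functions, subtract $\frac12$, and take positive parts.) By (C) and countability, this happens only for a null set of $z$. So for almost every $z\in Z$ there are at most two atoms, and by homogeneity

$$
\Lambda_z(\Psi)=\Psi(a')+\Psi(b)
$$

for some $a',b\in\mathbb R^m$. Let $a_e$ be $a'_e$ plus the density of $\Delta u_{e^*}$ at $z$.

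Given $H$, let $H'\subset H$ consist of the indices for which $u_e$ is least on $Z$. Then $\Delta m_H(u)=\Delta m_{H'}(u)$ on $Z$. If $H'\ne H$, this follows from (A), with $\theta$ the minimum of $(u_{e'}-u_e)^+$ over $e\in H'$ and $e'\in H\setminus H'$. The indices in $H'$ share a representative $e^*$, and $m_{H'}(u)=u_{e^*}+m_{H'}(y)$. The density of $\Delta m_H(u)$ at $z$ is therefore $m_{H'}(a)+m_{H'}(b)$. This is (6.2) for $\Psi=m_H$, and linearity gives the rest. ∎

*Proof of Lemma 6.1.* Adding a constant to all the $u_{ij}$ adds a constant to $\Phi(u)$, so assume $u_{ij}\ge1$. We apply Lemma 6.2 with the pairs $e=\{i,j\}$ as indices.

First, $\Phi$ extends to a member of $\mathcal M$. For a graph $G$ on $\{1,\dots,n\}$, put $S(G)=\sum_i\log(1+\deg_Gi)$, which agrees with (6.1) for the graph of a partition. By Möbius inversion, $S(G)=\sum_{\emptyset\ne H\subset G}c_H$ for some constants $c_H$. Integrating in $t$ gives $\Phi=\sum c_Hm_H$.

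The function

$$
R(x)=\sum_{i,j,k\text{ distinct}}\bigl[\min(x_{ij},x_{jk})-\min(x_{ij},x_{jk},x_{ik})\bigr]
$$

also belongs to $\mathcal M$. It is nonnegative, and it vanishes exactly when the ultrametric inequalities hold. Since $R(u)\equiv0$, (6.2) shows that $x+\tau a$ and $x+\tau b$ are ultrametric. Since $\Delta u_e\le0$, (6.2) also shows that

$$
a_e+b_e\le0\quad\text{for every }e. \tag{6.3}
$$

Choose $\eta\in(0,1)$ so that the intervals $(t-\eta,t+\eta)$ about the distinct values $t$ of the $x_e$ are disjoint. Take $\tau$ so small that $\tau|a_e|,\tau|b_e|<\eta$ for all $e$. At almost all levels outside these intervals, $x$, $x+\tau a$ and $x+\tau b$ define the same partition.

Fix one such value $t$, and let $\mathcal P^+$ and $\mathcal P^-$ be the partitions defined by $x_e>t$ and $x_e\ge t$. For $|s|<\eta$, put

$$
\mathcal A=\mathcal P_{t+s}(x+\tau a),\qquad \mathcal B=\mathcal P_{t-s}(x+\tau b).
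$$

Both lie between $\mathcal P^+$ and $\mathcal P^-$. By (6.3), a pair with $x_e=t$ cannot be joined in both, so their coarsest common refinement is $\mathcal P^+$.

Now $S=n\log n-n\,\mathrm{Ent}$, where $\mathrm{Ent}$ is the Shannon entropy of a partition under the uniform distribution. Subadditivity of entropy conditional on $\mathcal P^-$ gives

$$
S(\mathcal A)+S(\mathcal B)\le S(\mathcal P^+)+S(\mathcal P^-).
$$

Integrating over $s$ and summing over $t$, we obtain

$$
\Phi(x+\tau a)+\Phi(x+\tau b)\le2\Phi(x).
$$

By (6.2), $\Delta\Phi(u)\le0$. As $\Phi(u)$ is everywhere the limit of its mollifications, it is superharmonic. ∎

## 7 Analytic continuation by a list of candidates

Let $\lambda$ be the piecewise linear interpolant of $x\log x$ at $x=0,1,2,\dots$. It is convex, vanishes on $[0,1]$, increases strictly thereafter, and satisfies $\lambda(x)\ge x\log x$. The next result is a two-constants theorem for $n$ functions in $n$ different regions.

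**Theorem 7.1.** *Let $\Omega_1,\dots,\Omega_n$ be regions with harmonic measures $\omega_i$, where $n\ge2$, and let $P_i\in\Omega_i$ lie above the same point. Let $M>0$ and*

$$
\beta<\frac{\lambda\bigl(\omega_1(P_1)+\dots+\omega_n(P_n)\bigr)}{\lambda(n)} .
$$

*For all sufficiently small $\varepsilon$, if the functions $f_i$ are analytic with $|f_i|\le M$ in $\Omega_i$ and have common data, then*

$$
|f_i(P_i)-f_j(P_j)|\le\varepsilon^\beta\quad\text{for some }i\ne j.
$$

*Proof.* Suppose this fails along a sequence $\varepsilon\to0$. For nonempty $I\subset\{1,\dots,n\}$, let $\Omega_I$ be the set of tuples $(Q_i)_{i\in I}$, $Q_i\in\Omega_i$, with a common projection. This is a Riemann surface over $\mathbb D$ with countably many components, none of them compact, and it contains a common collar $\rho<|z|<1$.

On $\Omega_{\{i,j\}}$, the functions

$$
u^\varepsilon_{ij}=\min\left\{1,\ \frac{\log\bigl(2M/|f_i-f_j|\bigr)}{\log(1/\varepsilon)}\right\}
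$$

are superharmonic with values in $[0,1]$. Along a subsequence they converge, locally in $L^1$ and almost everywhere, to superharmonic functions $u_{ij}$. The mean value inequality gives

$$
\liminf u_{ij}^\varepsilon\ge u_{ij}\quad\text{at every point.} \tag{7.1}
$$

By the triangle inequality, $u_{ik}\ge\min(u_{ij},u_{jk})$ almost everywhere on $\Omega_{\{i,j,k\}}$. Both sides are superharmonic, so this holds everywhere. By Lemma 6.1,

$$
\Phi_I=\Phi\bigl((u_{ij})_{i,j\in I}\bigr)
$$

is superharmonic on $\Omega_I$. It is zero if $|I|=1$, and it cannot increase when an index is removed. In the common collar, the two-constants theorem gives $u_{ij}\ge\omega_\rho$. Thus $\Phi_I\to\lambda(|I|)$ at $\mathbb T$.

Choose subregions $\Omega_i'\subset\Omega_i$ with piecewise smooth boundaries, each the union of a narrower collar and a relatively compact set. Their harmonic measures $\omega_i'$, extended by zero, are continuous and subharmonic on $\Omega_i$. Let $\ell$ be a nondecreasing affine function with $\ell\le\lambda$ on $[0,\infty)$. We claim that

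$$
w_I:=\Phi_I-\ell\Bigl(\sum_{i\in I}\omega_i'\Bigr)\ge0\quad\text{on }\Omega_I. \tag{7.2}
$$

For $|I|=1$ this holds because $\lambda=0$ on $[0,1]$. Proceed by induction on $|I|$. At a point where some $Q_i\notin\Omega_i'$, we have $w_I\ge w_{I\setminus\{i\}}\ge0$. All other points lie in the union of a compact set and the common collar, and

$$
w_I\to\lambda(|I|)-\ell(|I|)\ge0\quad\text{at }\mathbb T .
$$

Since $w_I$ is superharmonic, the minimum principle gives (7.2).

Now take $I=\{1,\dots,n\}$, let the $\Omega_i'$ exhaust the $\Omega_i$, and choose $\ell$ to support $\lambda$ at $\sum\omega_i(P_i)$. At $(P_1,\dots,P_n)$ we get

$$
\lambda(n)\max_{i\ne j}u_{ij}\ \ge\ \Phi_I\ \ge\ \lambda\Bigl(\sum\omega_i(P_i)\Bigr).
$$

So some $u_{ij}$ exceeds $\beta$ there. By (7.1), $|f_i(P_i)-f_j(P_j)|\le\varepsilon^\beta$ far enough along the subsequence, a contradiction. ∎

A *method of length $L$* assigns to $(z,\varepsilon,\tilde f)$ a list of at most $L$ complex numbers. We say that it *has exponent $\beta$ at $(\Omega,P)$* if for every $M$ there is an $\varepsilon_0>0$ with the following property. For $\varepsilon<\varepsilon_0$, every analytic $f$ with $|f|\le M$ in $\Omega$, and all data for $f$, the list for $z=\pi(P)$ contains a number within $\varepsilon^\beta$ of $f(P)$.

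Let $\beta_L(\alpha)$ be the supremum of the $\beta$ for which one method of length $L$ has exponent $\beta$ at every $(\Omega,P)$ with $\omega(P)>\alpha$.

**Theorem 7.2.** *Let $n=L+1\ge2$ and $1/n\le\alpha<1$. Then*

$$
\beta_L(\alpha)\ \ge\ \frac{\lambda(n\alpha)}{\lambda(n)}\ \ge\ \alpha-\frac{\alpha\log(1/\alpha)}{\log n}. \tag{7.3}
$$

*Proof.* Put $\beta=\lambda(n\alpha)/\lambda(n)$ and fix $z$. Call a region *finite* if it is the union of a collar with rational $\rho$ and finitely many open sets that project one-to-one onto disks with rational centers and radii. Over each component of the intersection of their projections, two such pieces either coincide or are disjoint. Hence there are only countably many finite regions up to isomorphism, each with finitely many points above $z$.

Enumerate the triples $(\Omega,P,M)$ in which $\Omega$ is finite, $\pi(P)=z$, $\omega(P)>\alpha$ and $M$ is a positive integer. Given $\varepsilon$ and $\tilde f$, let $Y_j$ be the set of values $f(P)$, where $(\Omega,P,M)$ is among the first $j$ triples, $f$ is analytic with $|f|\le M$ in $\Omega$, and $\tilde f$ is data for $f$.

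Apply Theorem 7.1 to the finitely many $n$-tuples of these $j$ triples, allowing repetition. We obtain numbers $\varepsilon_j$, independent of $\tilde f$, such that for $\varepsilon<\varepsilon_j$, any $n$ points of $Y_j$ include two within $\varepsilon^\beta$ of each other. We may assume $\varepsilon_j\downarrow0$.

The method takes the largest $j$ with $\varepsilon<\varepsilon_j$ and returns a maximal subset of $Y_j$ whose mutual distances exceed $\varepsilon^\beta$. (If there is no such $j$, it returns nothing.) This list has at most $L$ members, and every point of $Y_j$ is within $\varepsilon^\beta$ of one of them.

Every region is an increasing union of finite ones. So any $(\Omega,P)$ with $\omega(P)>\alpha$ contains a finite region with the same property. For each $M$, the corresponding triple is among the first $j$ once $\varepsilon$ is small. This proves the first inequality, and the second follows from $\lambda(x)\ge x\log x$. ∎

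## 8 Limits on all methods

We now show that the logarithm in (7.3) is necessary. The examples are plane domains, and the functions are analytic for $|z|\ge1$, so the bounds apply to continuation outward from a disk. Lengths on $\mathbb T$ are normalized to total $1$.

**Theorem 8.1.** *Let $b\ge2$ and $k\ge1$ be integers, let $L<b^k$, and let $0<\alpha<1$. Then*

$$
\beta_L(\alpha)\le\alpha-\frac1k\min\Bigl\{\alpha,\ \frac{1-\alpha}{b-1}\Bigr\}. \tag{8.1}
$$

*Proof.* Fix $\alpha'\in(\alpha,1)$ and $\gamma>1/b$, and put

$$
\kappa=\min\Bigl\{\alpha',\frac{1-\alpha'}{b-1}\Bigr\},\qquad
\beta'=\alpha'-\kappa+\gamma b\kappa\,\frac{k-1}{k}.
$$

As $\alpha'\to\alpha$ and $\gamma\to1/b$, the number $\beta'$ tends to the right-hand side of (8.1), so we may assume $\beta'<1$. We shall construct $b^k$ fixed regions with $\omega(0)>\alpha$. For each small $\varepsilon$ they will carry uniformly bounded functions with common data, whose values at $0$ are separated by a constant times $\varepsilon^{\beta'}$. A list of length $L<b^k$ must miss one of these values by at least half the separation, which proves (8.1). Implied constants below are independent of $\varepsilon$.

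*Step 1: multipliers.* Divide $\mathbb T$ into equal open arcs $I_0,\dots,I_{b-1}$. We claim that there is a $\tau_0>0$ such that, for small $\varepsilon$, there are bounded analytic functions $U_c$ in $\mathbb D$ with $U_c(0)=1$ and

$$
|U_c|\le\varepsilon^{-\gamma}\text{ on }\mathbb T,\qquad
|U_c|\le\varepsilon^{1-\gamma}\text{ on }I_c,\qquad
|U_c(t)-1|\le\varepsilon\text{ for }|t|\le\tau_0. \tag{8.2}
$$

Let $\phi$ be analytic with $\phi(0)=0$, and let its real part be the Poisson integral of the function equal to $1/b-1$ on $I_c$ and $1/b$ elsewhere. Then $|\phi(t)|\le C|t|$ for $|t|\le\frac12$. Put $d=\log(1/\varepsilon)$, and let $T$ be the Taylor polynomial of $e^{-d\phi}$ of degree $\lfloor\theta d\rfloor$, where $0<\theta\le\frac12$.

By Cauchy's estimate on $|t|=\theta$, the $j$th Taylor coefficient of $e^{-d\phi}$ is at most $e^{C\theta d}\theta^{-j}$ in modulus. Thus, if $\theta$ is fixed small enough and $\varepsilon$ is small,

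$$
|T|\le2e^{C\theta d}\theta^{-\theta d}\le\varepsilon^{1/b-\gamma}\quad\text{on }\mathbb T.
$$

For $|t|\le\tau_0\le\theta/2$ we have

$$
|e^{d\phi}T-1|\le2e^{2C\theta d}(\tau_0/\theta)^{\theta d},
$$

which is at most $\varepsilon$ if $\tau_0$ is fixed small enough. Take $U_c=e^{d\phi}T$.

*Step 2: functions in the disk.* Choose disjoint open arcs $J_0,J_1,\dots,J_k$, the first of length $\alpha'-\kappa$ (possibly empty) and the others of length $b\kappa/k$. Their total length is $\alpha'+(b-1)\kappa\le1$.

For $1\le j\le k$, let $t_j$ be $z$ times an outer function with modulus $1$ on $J_j$ and $\tau\le\tau_0$ elsewhere. It is analytic across $J_j$. For $p\ge1$ the mean of $t_j^p$ over $\mathbb T$ is zero, so its integral over $J_j$ is at most $\tau^p$ in modulus. Hence the image under $t_j$ of arc length on $J_j$ has density $b\kappa/k+O(\tau)$, and the open sets

$$
A_{j,c}=\{\zeta\in J_j:\ t_j(\zeta)\in I_c\}
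$$

have length $\kappa/k+O(\tau)$. For $\mathbf i=(i_1,\dots,i_k)\in\{0,\dots,b-1\}^k$, put

$$
A_{\mathbf i}=J_0\cup\bigcup_{j=1}^kA_{j,i_j}.
$$

Its length is $\alpha'+O(\tau)$. Fix $\tau$ so that this exceeds $\alpha$ for every $\mathbf i$. These sets do not depend on $\varepsilon$.

For $1\le l\le k$, let $V_l$ be the outer function, positive at $0$, with modulus $\varepsilon$ on $J_0$, modulus $\varepsilon^\gamma$ on $J_j$ for $j\ne0,l$, and modulus $1$ elsewhere. Then $V_l(0)=\varepsilon^{\beta'}$. Define

$$
g_{\mathbf i}=\sum_{l=1}^k b^{\,l-1}i_l\,V_l\prod_{\substack{1\le j\le k\\ j\ne l}}U_{i_j}\circ t_j .
$$

The values $g_{\mathbf i}(0)$ are distinct integer multiples of $\varepsilon^{\beta'}$.

Let $g$ equal $b^{\,j-1}c\,V_j$ on $A_{j,c}$ and $0$ on the rest of $\mathbb T$. We have, almost everywhere,

$$
g_{\mathbf i},\,g=O(1)\text{ on }\mathbb T,\qquad g_{\mathbf i}-g=O(\varepsilon)\text{ on }A_{\mathbf i}. \tag{8.3}
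$$

Indeed, by (8.2), $U_{i_j}\circ t_j=1+O(\varepsilon)$ off $J_j$. This settles all points outside $J_1\cup\dots\cup J_k$. On $J_j$, the term $l=j$ is $b^{\,j-1}i_jV_j+O(\varepsilon)$. Each other term is $O(\varepsilon^\gamma|U_{i_j}\circ t_j|)$, which is $O(1)$ on $J_j$ and $O(\varepsilon)$ on $A_{j,i_j}$.

*Step 3: the regions.* Choose a finite union $A'_{\mathbf i}$ of open arcs, of length greater than $\alpha$, whose closure lies in $A_{\mathbf i}$. Put

$$
\Omega_{\mathbf i}=\mathbb D\setminus\bigl\{z:\ 1-3\delta\le|z|\le1-\delta,\ z/|z|\notin A'_{\mathbf i}\bigr\}.
$$

This region contains the sectors over $A'_{\mathbf i}$. So for $\zeta\in A'_{\mathbf i}$, its harmonic measure at $(1-4\delta)\zeta$ tends to $1$ as $\delta\to0$. By the mean value property, we can fix $\delta$ so that $\omega(0)>\alpha$ for every $\mathbf i$.

With $\rho=1-2\delta$, define

$$
f_{\mathbf i}(z)=\frac1{2\pi i}\int_{\mathbb T\setminus A_{\mathbf i}}\frac{g_{\mathbf i}(\zeta)-g(\zeta)}{\zeta-z/\rho}\,d\zeta,
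\qquad
G(z)=\frac1{2\pi i}\int_{\mathbb T}\frac{g(\zeta)}{\zeta-z/\rho}\,d\zeta .
$$

The set $\rho(\mathbb T\setminus A_{\mathbf i})$ is at a positive distance from $\Omega_{\mathbf i}$, so $f_{\mathbf i}$ is analytic and $O(1)$ in $\Omega_{\mathbf i}$. By (8.3), extending the first integral to all of $\mathbb T$ changes it by $O(\varepsilon)$ when $z=0$ or $|z|\ge1$. Cauchy's formula therefore gives

$$
f_{\mathbf i}=-G+O(\varepsilon)\ \text{ for }|z|\ge1,\qquad
f_{\mathbf i}(0)=g_{\mathbf i}(0)-G(0)+O(\varepsilon).
$$

After division by a fixed constant, the $f_{\mathbf i}$ have common data. Since $\beta'<1$, their values at $0$ are separated by a constant times $\varepsilon^{\beta'}$. ∎

With $b=2$ and $k=1$ we get $\beta_1(\alpha)\le\max(0,2\alpha-1)$, so the exponent of Theorem 3.1 cannot be improved wherever it is positive. With $\alpha=1/b$ and $L+1=b^k$, the bounds (7.3) and (8.1) coincide:

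$$
\beta_{\,b^k-1}(1/b)=\frac{k-1}{kb}.
$$

Finally we let the harmonic measure be unknown too. Let $\eta_L$ be the infimum of the $\eta$ for which one method of length $L$ has exponent $\omega(P)-\eta$ at every $(\Omega,P)$.

**Corollary 8.2.**

$$
0.366\ldots=\frac{\log3}{3}\le\liminf_{L\to\infty}\eta_L\log L\le\limsup_{L\to\infty}\eta_L\log L\le\frac1e=0.367\ldots
$$

*Proof.* For large $L$, put $m=\lceil\log^2L\rceil$ and $n=\lfloor L/m\rfloor\ge m$. Combine the lists of length $n-1$ from Theorem 7.2 for $\alpha=j/m$, $1\le j<m$, and append the number $0$. The total length is at most $L$. Since $\alpha\log(1/\alpha)\le1/e$, this method has exponent

$$
\omega(P)-\frac1m-\frac1{e\log n}
$$

at every $(\Omega,P)$. (If $\omega(P)\le1/m$, the exponent is negative and the number $0$ achieves it.) This gives the upper bound.

For the lower bound, take $b=3$, $\alpha=\frac13$ and the least $k$ with $3^k>L$ in (8.1). Then $\eta_L\ge1/(3k)$. ∎

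## 9 Conclusion

Harmonic measure governs analytic continuation whether or not the region is known. With the region given, the fraction of digits retained is $\omega$. Without it, the fraction that can be guaranteed is $2\omega-1$, and a linear least-squares problem attains this. With a list of candidates the fraction returns arbitrarily close to $\omega$, and the length of the list needed does not depend on the geometry.

These results have limits. The estimate $r$ is not itself a rational function, since $p$ and $q$ depend on the evaluation point, and we have proved nothing about AAA or other existing algorithms. The lower bounds concern the class of all regions with a given harmonic measure, and particular functions may do better, as Theorem 4.1 shows. Theorem 7.2 is an existence theorem, with a threshold $\varepsilon_0$ that depends on the region. An efficient algorithm attaining (7.3), and the exact value of $\beta_L(\alpha)$ for general $L$ and $\alpha$, remain to be found.

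## References

1. L. Baratchart, H. Stahl and M. Yattselev, Weighted extremal domains and best rational approximation, *Adv. Math.* 229 (2012), 357–407.
2. L. Baratchart, H. Stahl and M. Yattselev, $n$-th root optimal rational approximants to functions with polar singular set, arXiv:2405.16308.
3. R. R. Coifman, M. Cwikel, R. Rochberg, Y. Sagher and G. Weiss, A theory of complex interpolation for families of Banach spaces, *Adv. Math.* 43 (1982), 203–229.
4. L. Demanet and A. Townsend, Stable extrapolation of analytic functions, *Found. Comput. Math.* 19 (2019), 297–331.
5. Z. Deng and X. Yang, Contour-count indicator fields for visible pole clusters in meromorphic continuation, arXiv:2607.12256.
6. S. K. Donaldson, Boundary value problems for Yang–Mills fields, *J. Geom. Phys.* 8 (1992), 89–122.
7. A. Eremenko, B. Fuglede and M. Sodin, On the Riesz charge of the lower envelope of δ-subharmonic functions, *Potential Anal.* 1 (1992), 191–204.
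8. A. A. Gonchar and E. A. Rakhmanov, Equilibrium distributions and degree of rational approximation of analytic functions, *Math. USSR-Sb.* 62 (1989), 305–348.
9. P. Gonnet, R. Pachón and L. N. Trefethen, Robust rational interpolation and least-squares, *Electron. Trans. Numer. Anal.* 38 (2011), 146–167.
10. Y. Grabovsky and N. Hovsepyan, Explicit power laws in analytic continuation problems via reproducing kernel Hilbert spaces, *Inverse Problems* 36 (2020), 035001.
11. V. Guruswami and M. Sudan, Improved decoding of Reed–Solomon and algebraic-geometry codes, *IEEE Trans. Inform. Theory* 45 (1999), 1757–1767.
12. L. Hörmander, *Notions of Convexity*, Birkhäuser, 1994.
13. S. Marx, E. Pauwels, T. Weisser, D. Henrion and J. B. Lasserre, Semi-algebraic approximation using Christoffel–Darboux kernel, *Constr. Approx.* 54 (2021), 391–429.
14. K. Miller, Stabilized numerical analytic prolongation with poles, *SIAM J. Appl. Math.* 18 (1970), 346–363.
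15. Y. Nakatsukasa and L. N. Trefethen, Applications of AAA rational approximation, arXiv:2510.16237.
16. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
17. M. Sodin, Hahn decomposition for the Riesz charge of δ-subharmonic functions, *Math. Scand.* 83 (1998), 277–282.
18. H. Stahl, The convergence of Padé approximants to functions with branch points, *J. Approx. Theory* 91 (1997), 139–204.
19. L. N. Trefethen, Quantifying the ill-conditioning of analytic continuation, *BIT Numer. Math.* 60 (2020), 901–915.
20. L. N. Trefethen, Numerical analytic continuation, *Japan J. Indust. Appl. Math.* 40 (2023), 1587–1636.
21. N. Wiener and P. Masani, The prediction theory of multivariate stochastic processes, I, II, *Acta Math.* 98 (1957), 111–150; 99 (1958), 93–137.
22. L. Ying, Analytic continuation from limited noisy Matsubara data, arXiv:2202.09719.
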